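\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vip}{\vskip.2cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\ig}{[\![}
\newcommand{\id}{]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Keller-Segel particle system]
{A short proof of the weak convergence of the Keller-Segel empirical measure in the subcritical and critical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tardy proved that the empirical measure of $N$ planar Brownian particles with a subcritical or critical
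Coulomb attraction converges, along subsequences, to a weak solution of the Keller-Segel equation.
We give a short proof of this result in its full generality. Testing the empirical measure against a Gaussian,
as in Wei's monotonicity formula, bounds the mass that a limit point can put near any given point.
This bound shows that the limit points have no atoms at positive times. In the critical case, together with an
elementary martingale argument, it also shows that the first triple collision time tends to infinity.
The proof needs no two-particle moment, no exchangeability and no change of probability.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The model}
The parabolic-elliptic Keller-Segel equation \cite{ks} describes cells that diffuse in the plane and attract
each other with an intensity $\theta>0$:
\begin{equation}\label{EDP}
\partial_t f=\frac12\Delta f-\theta\,\nabla\cdot(f\,(K\star f)),
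\qquad K(x)=-\frac{x}{\|x\|^2}\ \hbox{ for } x\neq0,\quad K(0)=0.
\end{equation}
The unknown $f_t$ belongs to the set $\cP(\rr^2)$ of probability measures. Formally, its variance has
derivative $2-\theta$, so that the critical value is $\theta=2$, see Blanchet-Dolbeault-Perthame \cite{bdp}.
We assume throughout that $\theta\in(0,2]$.

\subsection{Weak solutions}
The set $\cP(\rr^2)$ carries the weak topology, and $\cC=C([0,\infty),\cP(\rr^2))$ that of locally uniform convergence.
For $f\in\cP(\rr^2)$ and $\varphi\in C^2_b(\rr^2)$, we write $\la f,\varphi\ra=\int\varphi\,\dd f$ and
$$
H_\varphi(x,y)=K(x-y)\cdot[\nabla\varphi(x)-\nabla\varphi(y)],\qquad
J(f,\varphi)=\int_{\rr^2}\int_{\rr^2}H_\varphi(x,y)f(\dd x)f(\dd y).
$$
The function $H_\varphi$ is continuous off the diagonal, and $|H_\varphi|\le\|\nabla^2\varphi\|_\infty$,
matrices being measured in operator norm.

\begin{defi}
A path $f\in\cC$ is a weak solution to \eqref{EDP} if for all $\varphi\in C^2_b(\rr^2)$ and all $t\ge0$,
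$$
\Psi_{t,\varphi}(f):=\la f_t,\varphi\ra-\la f_0,\varphi\ra-\frac12\int_0^t\la f_s,\Delta\varphi\ra\dd s
-\frac\theta2\int_0^tJ(f_s,\varphi)\dd s=0.
$$
\end{defi}

\subsection{The particle system}
Let $(B^1,\dots,B^N)$ be a $2N$-dimensional Brownian motion in a filtration satisfying the usual conditions,
and let $\tau\in(0,\infty]$ be a stopping time. A $KS(\theta,N)$-process on $[0,\tau)$ is a continuous adapted
process $X^N_t=(X^{i,N}_t)_{i\in\ig1,N\id}$, $t\in[0,\tau)$, such that
\begin{equation}\label{EDS}
X^{i,N}_t=X^{i,N}_0+B^i_t+\frac\theta N\sum_{j=1}^N\int_0^tK(X^{i,N}_s-X^{j,N}_s)\dd s,
\qquad i\in\ig1,N\id,\quad t<\tau,
\end{equation}
with absolutely convergent integrals. Its empirical measure is $\mu^N_t=N^{-1}\sum_{i=1}^N\delta_{X^{i,N}_t}$.
For $x\in(\rr^2)^N$, a nonempty $I\subset\ig1,N\id$ and $\ell\ge1$, we set
\begin{gather*}
S_I(x)=\frac1{|I|}\sum_{i\in I}x^i,\qquad R_I(x)=\sum_{i\in I}\|x^i-S_I(x)\|^2,\\
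\tau^{N,\ell}_3=\inf\Big\{t\in(0,\tau):\min_{|I|=3}R_I(X^N_t)\le\frac1\ell\Big\},\qquad
\tau^N_3=\sup_{\ell\ge1}\tau^{N,\ell}_3,
\end{gather*}
with $\inf\emptyset=\infty$. We call $\tau^N_3$ the first triple collision time, and we speak of a process on
$[0,\tau^N_3)$ when $\tau=\tau^N_3$. In that case $t\land\tau^{N,\ell}_3<\tau$ for all $t\ge0$, so that the process
can be stopped at $\tau^{N,\ell}_3$.

\vip

Processes on $[0,\tau_3^N)$ were built by Fournier-Jourdain \cite[Theorem 7]{fj}. They satisfy $\tau^N_3=\infty$
a.s. when $\theta\le2(N-2)/(N-1)$, and $\tau^N_3<\infty$ a.s. otherwise. To apply this existence result,
Tardy \cite{t} takes initial positions that are exchangeable, integrable and pairwise distinct.
As in \cite{t}, the theorems below concern any given sequence of processes. Our proofs use neither these three
conditions nor any result of \cite{fj}.

\subsection{The subcritical case}
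The following statement contains the first main theorem of \cite{t}.

\begin{thm}\label{thm1}
Fix $\theta\in(0,2)$ and $f_0\in\cP(\rr^2)$. For $N\ge N_0:=(1+\lceil2/(2-\theta)\rceil)\lor5$, let $X^N$ be a
$KS(\theta,N)$-process on $[0,\infty)$. Suppose that $\mu^N_0\to f_0$ weakly, in probability.

\vip

(i) The family $((\mu^N_t)_{t\ge0})_{N\ge N_0}$ is tight in $\cC$.

\vip

(ii) Every limit in law $(\mu_t)_{t\ge0}$ of a subsequence is a.s. a weak solution to \eqref{EDP} with $\mu_0=f_0$.
For each $\gamma\in(\theta,2)$, there is a constant $C_{\theta,\gamma}$ such that a.s.,
\begin{equation}\label{riesz}
\int_{\rr^2}\|x-y\|^{\gamma-2}\mu_t(\dd y)\le C_{\theta,\gamma}\,t^{\gamma/2-1}
\qquad\hbox{for all $t>0$ and $x\in\rr^2$.}
\end{equation}
In particular, $\E[\int_0^T\int_{\rr^2}\int_{\rr^2}\|x-y\|^{\gamma-2}\mu_t(\dd x)\mu_t(\dd y)\dd t]<\infty$ for all $T>0$.
\end{thm}

\subsection{The critical case}
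The next statement contains the second main theorem of \cite{t}.

\begin{thm}\label{thm2}
Fix $\theta=2$ and $f_0\in\cP(\rr^2)$ which is not a Dirac mass. For $N\ge N_0:=5$, let $X^N$ be a
$KS(2,N)$-process on $[0,\tau^N_3)$. Suppose that $\mu^N_0\to f_0$ weakly, in probability.
One can find an increasing sequence of integers $(\ell_N)_{N\ge5}$ such that $\beta_N=\tau_3^{N,\ell_N}$
tends to infinity in probability and such that the following hold.

\vip

(i) The family $((\mu^N_{t\land\beta_N})_{t\ge0})_{N\ge5}$ is tight in $\cC$.

\vip

(ii) Every limit in law $(\mu_t)_{t\ge0}$ of a subsequence is a.s. a weak solution to \eqref{EDP} with $\mu_0=f_0$.
Almost surely, $\mu_t$ is atomless for every $t>0$. In particular,
$\E[\int_0^\infty\int_{\rr^2}\int_{\rr^2}\indiq_{\{x=y\}}\mu_t(\dd x)\mu_t(\dd y)\dd t]=0$.
\end{thm}

In both theorems, the estimate stated in \cite{t} is the one in expectation. The almost sure
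versions, valid at every positive time, are what our method gives directly.

\subsection{Comparison with earlier work and comments}
Convergence along subsequences was obtained by Fournier-Jourdain \cite{fj} for $\theta<1/2$, and then by
Tardy \cite{t} for $\theta\le2$. Bresch-Jabin-Wang \cite{bjw} prove a quantitative convergence in the subcritical
case, on the torus and for regular data. More recently, Tardy \cite{t2} established the well-posedness of the
system up to blow-up for fixed $N$, and Kinzebulatov \cite{k} studied the mean-field limit in dimension at least $3$.
We know of no proof of the two theorems of \cite{t} other than the original one. It differs from ours at three places.

\vip

(a) For $\theta<2$, the argument of \cite{t} follows a moment of $\|X^{1,N}-X^{2,N}\|$. This creates a three-particle
term, which is handled by exchangeability and by a geometric inequality of Fournier-Tardy \cite{ft}.
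We only test $\mu^N$ against functions of one particle, and no such term appears.

\vip

(b) For $\theta=2$, atoms are excluded in \cite{t} by a second, logarithmic, two-particle estimate, by the study of a
singular three-point functional, and by a lower bound on the second moment of the limit. We use again the inequality
of the subcritical case, with other values of its parameters.

\vip

(c) The longest part of \cite{t} is the proof that $\beta_N\to\infty$. It involves squared Bessel processes,
Girsanov's theorem, a backward induction and an upcrossing argument to describe the system near $\tau^N_3$, and then a
rescaling and a sixth moment estimate. We apply It\^o's formula to one maximal cluster, and conclude with the
inequality already used in (a) and (b).

\vip

Several ideas are borrowed. Testing \eqref{EDP} against a backward heat kernel and bounding the symmetrized
interaction pointwise is the method of Wei \cite{w}, who worked with mild solutions. For such solutions,
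\eqref{mono} below should be regarded as a form of his monotonicity formula. The control of the local mass by
localized moments, for measure data, also appears in Biler-Zienkiewicz \cite{bz}.
The computation of the drift of $R_I$, and the principle that a cluster may be treated as isolated as long as no larger
one forms, come from \cite{fj}, see also Cattiaux-P\'ed\`eches \cite{cp} and Fournier-Tardy \cite{ftc}.
Proposition \ref{cluster} is a version of a result of \cite[Section 5]{t}, which we prove by McKean's classical
logarithm argument \cite{mk}. Tightness and the identification of the limit follow the usual scheme, as in \cite{fj,ft,t}.
Our contribution is to show that the Gaussian inequality, in the form of Lemma \ref{key}, passes to the limit before
anything is known about atoms or collisions, and that it then controls both.

\subsection{The main estimate}\label{map}
For $a>0$, $z\in\rr^2$ and $f\in\cP(\rr^2)$, we set
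$$
g_a(x)=e^{-\|x\|^2/(2a)},\qquad g_a^z(x)=g_a(x-z),\qquad Q_a(f)=\sup_{z\in\rr^2}\la f,g_a^z\ra\in(0,1].
$$
Thus $Q_a$ is a smooth version of L\'evy's concentration function at scale $\sqrt a$.
Let us argue informally with a solution $f$ to \eqref{EDP}. Put $a_s=a+t-s$ and $u(s)=\la f_s,g^z_{a_s}\ra$ for $s\in[0,t]$.
The diffusion and the variation of $a_s$ together contribute $-u/a_s$ to $u'$. The attraction contributes at most
$\theta u/(2a_s)$, because $H_{g_a}(x,y)\le[g_a(x)+g_a(y)]/(2a)$. Integrating, we find
$$
Q_a(f_t)\le\Big(\frac a{a+t}\Big)^{1-\theta/2}Q_{a+t}(f_0).
$$
If $\theta<2$, a ball of radius $r$ therefore has mass $O(r^{2-\theta})$, which gives \eqref{riesz}.

\vip

If $\theta=2$, there is no decay in $a$, but the right-hand side is strictly less than $1$: a fixed fraction of the mass
stays away from any given point. This has two consequences. First, the distant mass has almost no effect at small
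scales, where the problem thus becomes subcritical. Second, there cannot be a cluster of $N-1$ particles, and we will
see that no triple collision occurs without such a cluster.

\subsection{Plan of the paper}
Section \ref{basic} sets up It\^o's formula, and Section \ref{compact} proves point (i) of both theorems.
The above estimate is made rigorous in Section \ref{conc}, and Theorem \ref{thm1} follows in Section \ref{sub}.
Section \ref{coll} deals with the triple collision time, and Section \ref{crit} ends the proof of Theorem \ref{thm2}.

\section{Basic properties of the particle system}\label{basic}

From now on, we work under the assumptions of either theorem. We set $\beta_N=\infty$ if $\theta<2$ and
$\beta_N=\tau_3^{N,\ell_N}$ if $\theta=2$. The integers $\ell_N\ge1$ are arbitrary until Section \ref{coll}.
It is convenient to let the particles move freely after $\beta_N$, so we introduce, for all $t\ge0$,
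$$
Y^{i,N}_t=X^{i,N}_{t\land\beta_N}+B^i_t-B^i_{t\land\beta_N}\qquad\hbox{and}\qquad
\nu^N_t=\frac1N\sum_{i=1}^N\delta_{Y^{i,N}_t}.
$$
Then $\nu^N\in\cC$, and $\nu^N_t=\mu^N_t$ for $t\le\beta_N$.

\begin{lemma}\label{ito}
For $T>0$, $\varphi\in C^{1,2}_b([0,T]\times\rr^2)$ and $t\in[0,T]$,
\begin{align*}
\la\nu^N_t,\varphi_t\ra={}&\la\nu^N_0,\varphi_0\ra
+\int_0^t\Big\la\nu^N_s,\partial_s\varphi_s+\frac12\Delta\varphi_s\Big\ra\dd s\\
&+\frac\theta2\int_0^{t\land\beta_N}J(\nu^N_s,\varphi_s)\dd s+M^N_t(\varphi),
\end{align*}
where $\E[\sup_{t\le T}|M^N_t(\varphi)|]\le2\|\nabla\varphi\|_\infty\sqrt{T/N}$.
\end{lemma}

\begin{proof}
The process $Y^N$ solves \eqref{EDS} with the drift multiplied by $\indiq_{\{s<\beta_N\}}$.
Apply It\^o's formula to $N^{-1}\sum_i\varphi_t(Y^{i,N}_t)$ and symmetrize the double sum, using that $K$ is odd.
The martingale $M^N_t(\varphi)=N^{-1}\sum_i\int_0^t\nabla\varphi_s(Y^{i,N}_s)\cdot\dd B^i_s$ has bracket at most
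$\|\nabla\varphi\|_\infty^2t/N$, and Doob's inequality gives the bound.
\end{proof}

We will also use the following facts, which come from direct differentiation:
\begin{equation}\label{gauss}
\|\nabla g_a\|_\infty\le\frac1{\sqrt{2a}},\qquad\|\nabla^2g_a\|_\infty\le\frac1a,\qquad
\frac12\Delta g_a-\partial_ag_a=-\frac{g_a}a.
\end{equation}

\section{Compactness}\label{compact}

Let $(\varphi_n)_{n\ge1}$ be dense in the unit ball of $C^2_c(\rr^2)$ for the norm
$\|\varphi\|_\infty+\|\nabla\varphi\|_\infty+\|\nabla^2\varphi\|_\infty$. The bounded distance
$\delta(f,f')=\sum_{n\ge1}2^{-n}|\la f-f',\varphi_n\ra|$ induces the topology of $\cP(\rr^2)$.
The next result contains Theorem \ref{thm1}-(i) and Theorem \ref{thm2}-(i).

\begin{prop}\label{tight}
The families $(\nu^N)_{N\ge N_0}$ and $((\mu^N_{t\land\beta_N})_{t\ge0})_{N\ge N_0}$ are tight in $\cC$.
\end{prop}

\begin{proof}
We may work on a fixed interval $[0,T]$. For $m\in C([0,T],\cP(\rr^2))$, put
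$$
v_a(m)=\sup_{t\le T}\la m_t,1-g_a\ra\qquad\hbox{and}\qquad
w_\eta(m)=\sup_{s,t\le T,\ |t-s|\le\eta}\delta(m_s,m_t).
$$
Since $\theta\le2$, Lemma \ref{ito} shows that for $\varphi\in C^2_b(\rr^2)$ and $s,t\in[0,T]$,
$$
|\la\nu^N_t-\nu^N_s,\varphi\ra|\le2\|\nabla^2\varphi\|_\infty|t-s|+2\sup_{u\le T}|M^N_u(\varphi)|.
$$
Choosing $\varphi=g_a$ and then $\varphi=\varphi_n$, we obtain
$$
\E[v_a(\nu^N)]\le\E[\la\mu^N_0,1-g_a\ra]+\frac{2T}a+4\sqrt{\frac Ta},
\qquad\E[w_\eta(\nu^N)]\le2\eta+4\sqrt{\frac TN}.
$$
The measures $\E[\mu^N_0]$ converge to $f_0$ and are therefore tight, whence $\sup_N\E[v_a(\nu^N)]\to0$ as $a\to\infty$.
For each fixed $N$, $\E[w_\eta(\nu^N)]\to0$ as $\eta\to0$ by continuity of the paths, and the second bound makes this
convergence uniform in $N$.

\vip

Given $\e>0$, we can thus find $a_k,\eta_k>0$ such that $\E[v_{a_k}(\nu^N)+w_{\eta_k}(\nu^N)]\le\e4^{-k}$ for all $N$
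and all $k\ge1$. By Markov's inequality, $\nu^N$ belongs with probability at least $1-\e$ to
$$
\Gamma=\{m:\ v_{a_k}(m)+w_{\eta_k}(m)\le2^{-k}\hbox{ for all }k\ge1\}.
$$
The paths of $\Gamma$ are equicontinuous, and their values form a tight subset of $\cP(\rr^2)$ because $1-g_a\ge1/2$
outside a ball. Hence $\Gamma$ is relatively compact by the Arzel\`a-Ascoli theorem. Finally, a path of $\Gamma$ stopped
at any time is still in $\Gamma$, and $\mu^N_{t\land\beta_N}=\nu^N_{t\land\beta_N}$.
\end{proof}

\section{Concentration of the limit points}\label{conc}

The quantity $Q_a(f)$ of Subsection \ref{map} is nondecreasing in $a$ and bounds the mass of every atom of $f$.
It is continuous in $(a,f)$, because the functions $g_a^z$ are bounded and Lipschitz uniformly in $z$, and because
$a\mapsto g_a$ is continuous for the uniform norm. Moreover,
\begin{equation}\label{dirac}
Q_a(f)<1\quad\hbox{if $f$ is not a Dirac mass.}
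\end{equation}
Indeed, $z\mapsto\la f,g_a^z\ra$ is continuous and vanishes at infinity, so it attains its supremum, and
$\la f,g_a^z\ra=1$ forces $f=\delta_z$.

\begin{lemma}\label{key}
For all $f\in\cP(\rr^2)$, $a,b>0$ and $z\in\rr^2$,
$$
J(f,g_a^z)\le\frac{Q_b(f)}a\la f,g_a^z\ra+\frac1{\sqrt{ab}}.
$$
\end{lemma}

\begin{proof}
By translation we may take $z=0$. Write $g=g_a$. Since $\nabla g(x)=-xg(x)/a$, we have for $x\ne y$
\begin{align*}
aH_g(x,y)&=\frac{(x-y)\cdot(xg(x)-yg(y))}{\|x-y\|^2}\\
&=\frac{g(x)+g(y)}2+\frac{(\|x\|^2-\|y\|^2)(g(x)-g(y))}{2\|x-y\|^2}\le\frac{g(x)+g(y)}2,
\end{align*}
because $g$ is a decreasing function of the norm. By \eqref{gauss}, we also have
$H_g(x,y)\le2/(\sqrt{2a}\,\|x-y\|)$ and $0\le1-g_b(x-y)\le\|x-y\|/\sqrt{2b}$. Averaging the two bounds on $H_g$ with the
weights $g_b(x-y)$ and $1-g_b(x-y)$ gives
$$
H_g(x,y)\le g_b(x-y)\frac{g(x)+g(y)}{2a}+\frac1{\sqrt{ab}},
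$$
which is also true when $x=y$. Integrate against $f\otimes f$, and use the symmetry in $(x,y)$ and the bound
$\int g_b(x-y)f(\dd y)\le Q_b(f)$.
\end{proof}

Unlike $J(f,g_a^z)$, this upper bound is continuous in $f$, so it passes to the limit even in the presence of atoms.
It is also nonnegative, so we need no information on $\beta_N$.

\begin{prop}\label{main}
Let $\mu$ be the limit in law in $\cC$ of a subsequence of $(\nu^N)_{N\ge N_0}$. Almost surely, $\mu_0=f_0$,
\begin{equation}\label{mono}
Q_a(\mu_t)\le\Big(\frac a{a+t}\Big)^{1-\theta/2}Q_{a+t}(f_0)\qquad\hbox{for all $a>0$ and $t\ge0$,}
\end{equation}
and $\mu_t$ is atomless for every $t>0$.
\end{prop}

\begin{proof}
We have $\mu_0=f_0$ because $\nu^N_0=\mu^N_0$.

\vip

{\it Step 1.} Fix $a,b,t>0$, $p\ge0$ and $z\in\rr^2$. For $s\in[0,t]$, set $a_s=a+t-s$ and $\varphi_s=a_s^{-p}g^z_{a_s}$.
By \eqref{gauss}, Lemma \ref{key} and since $\theta\le2$, we have, for any $f\in\cP(\rr^2)$,
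$$
\partial_s\varphi_s+\frac12\Delta\varphi_s=\frac{p-1}{a_s}\varphi_s\qquad\hbox{and}\qquad
\frac\theta2J(f,\varphi_s)\le\frac{\theta Q_b(f)}{2a_s}\la f,\varphi_s\ra+\frac{a_s^{-p-1/2}}{\sqrt b}.
$$
Insert this in Lemma \ref{ito}. The last bound being nonnegative, its integral can be extended from $[0,t\land\beta_N]$ to
$[0,t]$. We get $\Phi(\nu^N)\le M^N_t(\varphi)$, where for $m\in\cC$,
\begin{align*}
\Phi(m)={}&a^{-p}\la m_t,g_a^z\ra-(a+t)^{-p}\la m_0,g^z_{a+t}\ra-\frac1{\sqrt b}\int_0^ta_s^{-p-1/2}\dd s\\
&+\int_0^t\Big(1-p-\frac\theta2Q_b(m_s)\Big)\la m_s,\varphi_s\ra\frac{\dd s}{a_s}.
\end{align*}
The map $\Phi$ is continuous on $\cC$ and $M^N_t(\varphi)\to0$ in probability, so that $\Phi(\mu)\le0$ a.s.
As $\Phi(\mu)$ depends continuously on $(a,b,t,p,z)$, this a.s. holds for all values of these parameters at once.

\vip

{\it Step 2.} Take $p=1-\theta/2$. The last integral in $\Phi(\mu)$ is nonnegative since $Q_b\le1$. Dropping it, letting
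$b\to\infty$ and taking the supremum over $z$, we find \eqref{mono}. If $\theta<2$, letting $a\to0$ in \eqref{mono} shows
that $\mu_t$ is atomless for $t>0$.

\vip

{\it Step 3.} Let now $\theta=2$ and $t>0$. Then $q=Q_{1+t}(f_0)$ lies in $(0,1)$ by \eqref{dirac}, and \eqref{mono} gives
$Q_1(\mu_s)\le q$ for all $s\in[0,t]$. Take $b=1$ and $p=(1-q)/2\in(0,1/2)$. The last integral in $\Phi(\mu)$ is again
nonnegative, so that
$$
Q_a(\mu_t)\le a^p\Big(t^{-p}+\int_0^t(t-s)^{-p-1/2}\dd s\Big).
$$
The integral is finite. Letting $a\to0$, we see that $\mu_t$ is atomless.
\end{proof}

\section{The subcritical case}\label{sub}

We state the identification of the limit in a form that will also serve when $\theta=2$.

\begin{lemma}\label{ident}
If $\beta_N\to\infty$ in probability, every limit in law $\mu$ of a subsequence of $(\nu^N)_{N\ge N_0}$ is a.s. a weak
solution to \eqref{EDP}.
\end{lemma}

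\begin{proof}
Fix $t>0$ and $\varphi\in C^2_b(\rr^2)$. By Lemma \ref{ito},
$$
\E[|\Psi_{t,\varphi}(\nu^N)|]\le2\|\nabla\varphi\|_\infty\sqrt{t/N}+t\|\nabla^2\varphi\|_\infty\PP(\beta_N<t)\longrightarrow0.
$$
Since $H_\varphi$ is bounded and continuous off the diagonal, $J(\cdot,\varphi)$ is continuous at every atomless measure.
By dominated convergence, the bounded measurable map $\Psi_{t,\varphi}$ is then continuous at every $m\in\cC$ such that $m_s$
is atomless for all $s>0$. By Proposition \ref{main}, $\mu$ is a.s. such a path, and the continuous mapping theorem gives
$\E[|\Psi_{t,\varphi}(\mu)|]=0$.

\vip

Hence a.s., $\Psi_{t,\varphi_n}(\mu)=0$ for all rational $t$ and all the functions $\varphi_n$ of Section \ref{compact}.
This extends to all $t\ge0$ by continuity, and to all $\varphi\in C^2_c(\rr^2)$ by density and linearity. For
$\varphi\in C^2_b(\rr^2)$, apply it to $\chi(\cdot/n)\varphi$, where $\chi\in C^2_c(\rr^2)$ equals $1$ near $0$, and let
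$n\to\infty$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}-(ii)]
Here $\beta_N=\infty$ and $\nu^N=\mu^N$. By Proposition \ref{main} and Lemma \ref{ident}, only \eqref{riesz} is left.
Put $p=1-\theta/2$ and $\kappa=1-\gamma/2\in(0,p)$. By scaling, there is $c_\gamma\in(0,\infty)$ such that
$\|x\|^{\gamma-2}=c_\gamma\int_0^\infty g_a(x)a^{-\kappa-1}\dd a$, both sides being infinite at $x=0$.
Hence \eqref{mono} implies that
$$
\int_{\rr^2}\|x-y\|^{\gamma-2}\mu_t(\dd y)\le c_\gamma\int_0^\infty\Big(1\land\frac at\Big)^p\frac{\dd a}{a^{\kappa+1}}
=c_\gamma\Big(\frac1{p-\kappa}+\frac1\kappa\Big)t^{-\kappa}.
$$
This is \eqref{riesz}. The bound is deterministic, and it is integrable on $[0,T]$ since $\kappa<1$.
\end{proof}

\section{The first triple collision time}\label{coll}

In this section $\theta=2$. We first show, for fixed $N$, that a triple collision requires almost all the particles to gather.

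\begin{prop}\label{cluster}
Let $N\ge7$. Almost surely on $\{\tau^N_3<\infty\}$, there is $I\subset\ig1,N\id$ such that $|I|\ge N-1$ and
$\inf_{t<\tau^N_3}R_I(X^N_t)=0$.
\end{prop}

\begin{proof}
We write $X=X^N$, $\tau=\tau^N_3$ and $\tau^\ell=\tau_3^{N,\ell}$. In the first two steps, $I$ is a deterministic set
with $k=|I|\in\ig3,N-2\id$, and $R_t=R_I(X_t)$. Note that $R_t>0$ on $[0,\tau)$, because $R_t=0$ would imply
$\tau^\ell\le t$ for all $\ell$.

\vip

{\it Step 1.} We have $\nabla_{x^i}R_I(x)=2(x^i-S_I(x))$ for $i\in I$, and $\Delta R_I=4(k-1)$. By It\^o's formula, on
$[0,\tau)$, the semimartingale $R$ has bracket $4R_t\dd t$ and drift $D_I(X_t)\dd t$, where
$$
D_I(x)=2(k-1)+\frac4N\sum_{i\in I}\sum_{j=1}^N(x^i-S_I(x))\cdot K(x^i-x^j).
$$
We claim that for each $\eta>0$, there is a rational $\e\in(0,\eta/2)$ such that
\begin{equation}\label{drift}
R_I(x)\le\e\quad\hbox{and}\quad\min_{j\notin I}R_{I\cup\{j\}}(x)\ge\eta\qquad\hbox{imply}\qquad D_I(x)\ge2.
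\end{equation}
In the double sum, the terms with $j\in I$ add up to
$\frac12\sum_{i,j\in I}(x^i-x^j)\cdot K(x^i-x^j)\ge-k(k-1)/2$. Next, let $i\in I$ and $j\notin I$. As the barycenter
minimizes the sum of the squared distances, $R_{I\cup\{j\}}(x)\le R_I(x)+\|x^j-S_I(x)\|^2$. The conditions in
\eqref{drift} thus give $\|x^i-S_I(x)\|\le\sqrt\e$ and $\|x^i-x^j\|\ge\sqrt{\eta-\e}-\sqrt\e$. There are at most
$N^2/4$ such pairs $(i,j)$, whence
$$
D_I(x)\ge\frac{2(k-1)(N-k)}N-\frac{N\sqrt\e}{\sqrt{\eta-\e}-\sqrt\e}.
$$
The first term is at least $4(N-3)/N>2$, and the claim follows by taking $\e$ small.

\vip

{\it Step 2.} For $\e>0$, consider the truncated logarithm $h_\e(r)=\int_r^\infty(1-u/\e)_+^2u^{-1}\dd u$.
It is $C^2$, nonnegative and nonincreasing on $(0,\infty)$, it vanishes on $[\e,\infty)$, and $h_\e(0+)=\infty$.
Moreover $h_\e'(r)+rh_\e''(r)=(rh_\e'(r))'\le2/\e$. By It\^o's formula, for $t<\tau$,
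\begin{equation}\label{log}
0\le h_\e(R_t)\le h_\e(R_0)+\frac{4t}\e+\int_0^th_\e'(R_s)(D_I(X_s)-2)\dd s+L_t,
\end{equation}
where $L=L^{I,\e}$ starts from $0$ and is a continuous local martingale when stopped at any $\tau^\ell$.

\vip

Let $A,A'>0$. By optional stopping at $\tau^\ell\land\ell$ and letting $\ell\to\infty$, the probability that $L$ reaches $A'$
before $-A$ during $[0,\tau)$ is at most $A/(A+A')$. Letting $A'\to\infty$ and then $A\to\infty$, we see that a.s.,
\begin{equation}\label{mck}
\inf_{t<\tau}L_t>-\infty\qquad\hbox{implies}\qquad\sup_{t<\tau}L_t<\infty.
\end{equation}
We discard a null set, so that \eqref{log} and \eqref{mck} hold for all $I$ as above and all rational $\e>0$.

\vip

{\it Step 3.} Fix an outcome with $\tau<\infty$. All the $\tau^\ell$ are finite, so $\inf_{t<\tau}R_I(X_t)=0$ for some set
$I$ with three elements. Among all the sets $I$ for which this infimum vanishes, choose one of largest cardinality, and suppose
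that $|I|\le N-2$. By maximality,
$$
\eta=\min_{j\notin I}\inf_{t<\tau}R_{I\cup\{j\}}(X_t)>0.
$$
Take $\e$ as in \eqref{drift}. The integrand in \eqref{log} is nonpositive when $R_s\le\e$, and it is zero otherwise. Therefore
$$
0\le h_\e(R_t)\le h_\e(R_0)+4\tau/\e+L_t\qquad\hbox{for all }t<\tau.
$$
So $L$ is bounded from below, and thus from above by \eqref{mck}. Then $h_\e(R_t)$ is bounded on $[0,\tau)$, which contradicts
$\inf_{t<\tau}R_t=0$.
\end{proof}

\begin{prop}\label{beta}
There is an increasing sequence of integers $(\ell_N)_{N\ge5}$ such that $\beta_N=\tau_3^{N,\ell_N}\to\infty$ in probability.
\end{prop}

\begin{proof}
{\it Step 1.} We choose $\ell_N$. If $R_I(X^N_t)\le1$ for some $I$ with $|I|\ge N-1$, then, as $g_1(x)\ge1-\|x\|^2/2$,
$$
Q_1(\mu^N_t)\ge\frac1N\sum_{i\in I}g_1(X^{i,N}_t-S_I(X^N_t))\ge\frac{|I|-1/2}N\ge1-\frac2N.
$$
For $N\ge7$, the events
$$
A_{N,\ell}=\Big\{\tau_3^{N,\ell}\le N\ \hbox{ and }\ Q_1(\mu^N_t)<1-\frac2N\hbox{ for all }t\le\tau_3^{N,\ell}\Big\}
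$$
decrease with $\ell$. On their intersection, $\tau^N_3\le N$ and $R_I(X^N_t)>1$ for all $t<\tau^N_3$ and all $I$ with
$|I|\ge N-1$. This intersection is negligible by Proposition \ref{cluster}. We can thus fix an increasing sequence
$(\ell_N)_{N\ge5}$ such that $\PP(A_{N,\ell_N})\le1/N$ for all $N\ge7$. Then for $T>0$ and $N\ge T\lor7$,
\begin{equation}\label{last}
\PP(\beta_N\le T)\le\frac1N+\PP\Big(\sup_{t\le T}Q_1(\nu^N_t)\ge1-\frac2N\Big).
\end{equation}

{\it Step 2.} Recall that Propositions \ref{tight} and \ref{main} hold for any choice of $(\ell_N)_{N\ge5}$.
By \eqref{dirac}, we may pick $q\in(Q_{1+T}(f_0),1)$. The set $F=\{m\in\cC:\sup_{t\le T}Q_1(m_t)\ge q\}$ is closed, and by
\eqref{mono}, $\PP(\mu\in F)=0$ for every limit point $\mu$ of $(\nu^N)_{N\ge5}$. Tightness and the portmanteau theorem give
$\PP(\nu^N\in F)\to0$. Since $1-2/N\ge q$ for large $N$, the right-hand side of \eqref{last} tends to $0$.
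\end{proof}

\section{The critical case}\label{crit}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $(\ell_N)_{N\ge5}$ from Proposition \ref{beta}, so that $\beta_N\to\infty$ in probability. Point (i) is in
Proposition \ref{tight}. For each $T>0$, the paths $(\mu^N_{t\land\beta_N})_{t\ge0}$ and $\nu^N$ agree on $[0,T]$ with
probability tending to $1$. If the first converges in law to $\mu$ along a subsequence, then so does the second.
By Lemma \ref{ident}, $\mu$ is a.s. a weak solution to \eqref{EDP}. By Proposition \ref{main}, a.s., $\mu_0=f_0$ and $\mu_t$ is
atomless for every $t>0$, so that $\mu_t\otimes\mu_t$ does not charge the diagonal. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bz} P. Biler and J. Zienkiewicz, Existence of solutions for the Keller-Segel model of chemotaxis with measures
as initial data, arXiv:1507.00497.

\bibitem{bdp} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller-Segel model: optimal critical mass and
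qualitative properties of the solutions, {\it Electron. J. Differential Equations} (2006), No. 44.

\bibitem{bjw} D. Bresch, P.-E. Jabin and Z. Wang, Mean field limit and quantitative estimates with singular attractive
kernels, {\it Duke Math. J.} 172 (2023), 2591--2641.

\bibitem{cp} P. Cattiaux and L. P\'ed\`eches, The 2-D stochastic Keller-Segel particle model: existence and uniqueness,
arXiv:1601.08026.

\bibitem{fj} N. Fournier and B. Jourdain, Stochastic particle approximation of the Keller-Segel equation and
two-dimensional generalization of Bessel processes, {\it Ann. Appl. Probab.} 27 (2017), 2807--2861.

\bibitem{ftc} N. Fournier and Y. Tardy, Collisions of the supercritical Keller-Segel particle system, arXiv:2110.08490.

\bibitem{ft} N. Fournier and Y. Tardy, A simple proof of non-explosion for measure solutions of the Keller-Segel equation,
arXiv:2202.03508.

\bibitem{ks} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability,
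{\it J. Theoret. Biol.} 26 (1970), 399--415.

\bibitem{k} D. Kinzebulatov, Heat kernel bounds for singular attractive interactions under the mean-field limit,
arXiv:2612.42970.

\bibitem{mk} H. P. McKean, {\it Stochastic Integrals}, Academic Press, 1969.

\bibitem{t} Y. Tardy, Weak convergence of the empirical measure for the Keller-Segel model in both subcritical and
critical cases, arXiv:2205.04968.

\bibitem{t2} Y. Tardy, Existence, uniqueness, Feller property and Dirichlet form of the Keller-Segel particle system up to
blow up, arXiv:2611.08207.

\bibitem{w} D. Wei, Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation,
{\it J. Funct. Anal.} 274 (2018), 388--401.

\end{thebibliography}

\end{document}
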